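\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bo}{Bo}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Bishop-Phelps-Bollob\'as theorem for multilinear forms]{The exact range of the Bishop-Phelps-Bollob\'as theorem for multilinear forms on spaces of continuous functions}
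\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46B28, 46G25}
\keywords{Banach space, norm attaining operator, multilinear form, space of continuous functions, Bishop-Phelps-Bollob\'as theorem.}

\begin{abstract}
We determine all the products $C_0(L_1)\times\dots\times C_0(L_n)$, real or complex, on which the Bishop-Phelps-Bollob\'as theorem holds for $n$-linear forms, and we show that the best modulus for complex bilinear forms has order $\eps^3$. We also prove that the real pair $(c_0,\ell_1)$ fails the Bishop-Phelps-Bollob\'as property for operators, and that norm attaining trilinear forms are dense on the complex space $C[0,1]$ but not on the real one.
\end{abstract}

\maketitle

We begin by fixing the notation. Banach spaces may be real or complex unless the field is specified. The closed unit ball, the unit sphere and the dual of a Banach space $X$ are $B_X$, $S_X$ and $X^*$. The space of bounded $n$-linear forms on $X_1\times\dots\times X_n$ is written $\mathcal{B}(X_1\times\dots\times X_n)$, and it is identified with the dual of the projective tensor product $X_1\pten\cdots\pten X_n$. A form $B$ \emph{attains its norm} if $|B(x_1,\dots,x_n)|=\|B\|$ for some $x_k\in S_{X_k}$. For a locally compact Hausdorff space $L$, we denote by $C_0(L)$ the space of continuous functions vanishing at infinity and by $\Bo(L)$ the space of bounded Borel functions, both with the supremum norm.

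Bishop and Phelps \cite{BP} proved that every functional on a Banach space is a limit of norm attaining ones. Bollob\'as \cite{Bol} added that a point where the functional almost attains its norm can be approximated at the same time. The corresponding property of operators was introduced by Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}. A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property for operators} if to each $0<\eps<1$ there corresponds $\eta>0$ such that, whenever $T:X\to Y$ has norm one and $x_0\in S_X$ satisfies $\|Tx_0\|>1-\eta$, one can find $S:X\to Y$ and $x\in S_X$ with $\|S\|=\|Sx\|=1$, $\|S-T\|<\eps$ and $\|x-x_0\|<\eps$. The surveys \cite{Acosta-RACSAM,DGMR} describe the development of the subject. The version for forms goes back to \cite{ABGM,CS} in the bilinear case; see \cite{DGKLM} for several variables.

\begin{definition}\label{def}
Let $0<\eps<1$. A number $\eta>0$ is \emph{admissible for $\eps$} on $X_1\times\dots\times X_n$ if the following holds. Whenever $B\in\mathcal{B}(X_1\times\dots\times X_n)$ has norm one and $x_k\in S_{X_k}$ satisfy $|B(x_1,\dots,x_n)|>1-\eta$, there are a form $S$ and points $y_k\in S_{X_k}$ with
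\[
\|S\|=|S(y_1,\dots,y_n)|=1,\qquad \|S-B\|<\eps,\qquad \|y_k-x_k\|<\eps\quad(1\leq k\leq n).
\]
The \emph{Bishop-Phelps-Bollob\'as theorem holds for $\mathcal{B}(X_1\times\dots\times X_n)$} if every $\eps$ has an admissible number.
\end{definition}

For spaces of continuous functions, Alaminos, Choi, Kim and Pay\'a \cite{ACKP} showed that norm attaining bilinear forms on $C_0(L)$ are dense. Acosta \cite{A} proved that the complex pair $(C_0(L),L^1(\mu))$ has the Bishop-Phelps-Bollob\'as property for operators. The closest result to ours is due to Kim, Lee and Mart\'{\i}n \cite{KLM}: the Bishop-Phelps-Bollob\'as theorem holds for $\mathcal{B}(C_0(L_1)\times C_0(L_2))$ in the complex case, with admissible numbers that do not depend on $L_1$ and $L_2$. No rate is stated there. For operators between two $C(K)$ spaces the property is now known over both fields, the complex case being a recent theorem of Dantas and del R\'{\i}o \cite{DdR}.

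The arguments of \cite{A,KLM} rest on the complex uniform convexity of $L^1(\mu)$ \cite{Glo}, and they apply neither to real scalars nor to three variables. Whether the real pair $(c_0,\ell_1)$ has the Bishop-Phelps-Bollob\'as property for operators is a well-known question, recorded for instance in \cite{AD,AS}. The answer is affirmative for positive operators \cite{AS}, and also if $c_0$ is replaced by $\ell_\infty^m$ with $m$ fixed \cite{AD}.

Our main result covers both fields, any number of variables and all locally compact spaces, and it gives the optimal rate in the theorem of \cite{KLM}. One-point spaces are left out, as they only contribute a scalar factor.

\begin{theorem}\label{main}
Let $n\geq2$ and let $L_1,\dots,L_n$ be locally compact Hausdorff spaces, each with at least two points. The Bishop-Phelps-Bollob\'as theorem holds for $\mathcal{B}(C_0(L_1)\times\dots\times C_0(L_n))$ if and only if
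\begin{enumerate}
\item[(a)] $n=2$ and the scalars are complex, or
\item[(b)] at most one of the spaces $L_k$ is infinite.
\end{enumerate}
Moreover, in case \textup{(a)}, for all $L_1$, $L_2$ and every $0<\eps<1$, the number $(\eps/10)^3$ is admissible for $\eps$ and the number $\eps^3$ is not.
\end{theorem}

The question for bilinear forms on $c_0$ was raised in \cite{ABCGKLM,KL} and answered in \cite{KLM} for complex scalars. For real scalars the answer turns out to be negative.

\begin{corollary}
For $n\geq 2$, the Bishop-Phelps-Bollob\'as theorem holds for $n$-linear forms on $c_0$ if and only if $n=2$ and the scalars are complex.
\end{corollary}

The failure in the real case comes from a stronger statement, which solves the problem on $(c_0,\ell_1)$.

\begin{theorem}\label{operators}
If the real spaces $C_0(L)$ and $L^1(\mu)$ are infinite-dimensional, then the pair $(C_0(L),L^1(\mu))$ fails the Bishop-Phelps-Bollob\'as property for operators. In fact, no $\eta>0$ works for any $0<\eps<1$. In particular, the real pair $(c_0,\ell_1)$ fails the property.
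\end{theorem}

Both spaces have to be infinite-dimensional, by \cite{AD} and Theorem~\ref{main}(b). The same tools also show how far the density theorem of \cite{ACKP} extends to more variables.

\begin{theorem}\label{density}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] Let $K_1,\dots,K_n$ be compact Hausdorff spaces, assumed totally disconnected in the real case. Then norm attaining forms are dense in $\mathcal{B}(C(K_1)\times\dots\times C(K_n))$.
\item[(b)] Let $L$ be a metrizable locally compact space which is not scattered. Suppose that $L$ is not compact, or that the scalars are real and $L$ is not totally disconnected. Then norm attaining $n$-linear forms on $C_0(L)$ are not dense.
\end{enumerate}
\end{theorem}

This decides the density question for every metrizable $L$ which is not scattered. For example, norm attaining trilinear forms are dense on the complex $C[0,1]$, but not on the real $C[0,1]$, nor on $C_0(\mathbb{R})$ over either field. We do not attempt to classify the non-metrizable spaces.

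The proofs occupy the remainder of the paper. We first collect the lemmas behind the positive results, then construct two examples, and finally prove the three theorems.

We will often evaluate forms at Borel functions. By the Riesz representation theorem, $\Bo(L)$ is a subspace of $C_0(L)^{**}$. A form on $C_0(L_1)\times\dots\times C_0(L_n)$ extends to the biduals by weak-star continuity, one variable at a time in a fixed order \cite{Arens,AB}. This process is linear and preserves the norm, and we keep the same letter for the resulting form on $\Bo(L_1)\times\dots\times\Bo(L_n)$. A form on the Borel functions which is given by a Radon measure in each variable separately is the extension of its restriction to the continuous functions. This applies in particular to forms involving only finitely many point evaluations.

For a Banach space $V$, $p\in S_V$ and $z\in V$, recall the classical formula
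\[
\tau(p,z):=\lim_{t\to0^+}\frac{\|p+tz\|-1}{t}=\max\{\re\psi(z)\,:\,\psi\in B_{V^*},\ \psi(p)=1\}.
\]
The quotient decreases as $t$ decreases, and both it and its limit are $1$-Lipschitz in $z$. Our first lemma is a quantitative form of the known relation between strong subdifferentiability and upper semicontinuity of the duality mapping \cite{FP}. Its connection with local Bishop-Phelps-Bollob\'as properties is studied in \cite{DKLM}.

\begin{lemma}\label{ssd}
Let $p\in S_V$ and $t,\gamma>0$ satisfy
\begin{equation}\label{eq:ssd}
\|p+tz\|\leq 1+t\,\tau(p,z)+t\gamma\qquad(z\in B_V).
\end{equation}
If $\phi\in B_{V^*}$ and $\re\phi(p)\geq1-\delta$, then there is $\psi\in V^*$ with $\|\psi\|=\psi(p)=1$ and $\|\psi-\phi\|\leq\gamma+\delta/t$.
\end{lemma}

\begin{proof}
Otherwise $\phi$ lies outside the weak-star compact convex set $\{\psi\in B_{V^*}:\psi(p)=1\}+(\gamma+\delta/t)B_{V^*}$. By separation, some $z\in S_V$ satisfies $\re\phi(z)>\tau(p,z)+\gamma+\delta/t$. Then $\|p+tz\|\geq\re\phi(p+tz)>1+t\,\tau(p,z)+t\gamma$, contrary to \eqref{eq:ssd}.
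\end{proof}

It is known that the norm of a unital Banach algebra is strongly subdifferentiable at the unit \cite{MMPR}. We apply the usual argument to a projective tensor product.

\begin{lemma}\label{algebra}
Let $A_1,\dots,A_n$ be Banach algebras with units of norm one and let $0<\delta\leq1$. If $B\in\mathcal{B}(A_1\times\dots\times A_n)$ satisfies $\|B\|\leq1$ and $\re B(\one,\dots,\one)\geq1-\delta$, then there is a form $S$ with $\|S\|=S(\one,\dots,\one)=1$ and $\|S-B\|\leq3\sqrt\delta$.
\end{lemma}

\begin{proof}
The space $V=A_1\pten\cdots\pten A_n$ is a Banach algebra whose unit $p=\one\otimes\dots\otimes\one$ has norm one. Let $z\in B_V$, $\tau=\tau(p,z)\in[-1,1]$ and $0<t\leq1$. Then
\[
\|e^{tz}\|=\lim_{m}\bigl\|(p+tz/m)^m\bigr\|\leq\lim_m\bigl(1+t\tau/m+o(1/m)\bigr)^m=e^{t\tau}.
\]
As $e^a\leq1+a+a^2$ for $|a|\leq1$, we get
\[
\|p+tz\|\leq e^{t\tau}+(e^t-1-t)\leq1+t\tau+2t^2.
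\]
Now use Lemma~\ref{ssd} with $t=\sqrt\delta$ and $\gamma=2t$.
\end{proof}

When only one factor is infinite-dimensional, \eqref{eq:ssd} holds at many more points.

\begin{lemma}\label{finite}
Let $L_2,\dots,L_n$ be finite, $V=\Bo(L_1)\pten\cdots\pten\Bo(L_n)$ and $0<\gamma<1$. There is $t>0$ such that \eqref{eq:ssd} holds for every $p=u_1\otimes\dots\otimes u_n$ in which each $|u_k|$ is the characteristic function of a non-empty Borel set $K_k\subset L_k$.
\end{lemma}

\begin{proof}
Multiplication by a unimodular Borel function is an isometry of $\Bo(L_k)$ onto itself, so we may suppose that $u_k=\chi_{K_k}$. Let $W=\Bo(L_2)\pten\cdots\pten\Bo(L_n)$ and let $w_1,\dots,w_M$ be its basis of tensor products of unit coordinate vectors. Every $z\in V$ can be written as $\sum_j z_j\otimes w_j$, and $\max_j\|z_j\|\leq\|z\|\leq\sum_j\|z_j\|$.

Given $z\in B_V$, partition $L_1$ into $m$ non-empty Borel sets, each contained in $K_1$ or in its complement, on which every $z_j$ oscillates by at most $\gamma/(3M)$. This can be done with $m$ bounded in terms of $\gamma$ and $M$ only. Evaluation at one point of each set defines a norm-one projection of $\Bo(L_1)$ onto the corresponding step functions. Hence these step functions generate a subspace $V'$ of $V$ isometric to $\ell_\infty^m\pten W$. It contains $p$ and an element $z'$ with $\|z-z'\|\leq\gamma/3$.

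Up to isometry, only finitely many pairs $(V',p)$ arise in this way. By Dini's theorem, there is a single $t>0$ such that $(\|p+tv\|-1)/t\leq\tau(p,v)+\gamma/3$ for all of these pairs and all $v\in2B_{V'}$. Take $v=z'$ and use that both sides are $1$-Lipschitz in $v$.
\end{proof}

Next, we replace an almost norming point by functions whose modulus takes only the values $0$ and $1$. As in \cite{A,KLM}, we localize to the sets where the given functions have large modulus. The new point is the use of Harnack's inequality, which does so in all the variables at the cost of a single factor $1/s$.

We need the following remark. Let $B$ be an $n$-linear form with $\|B\|\leq1$, let $0<\theta<1$, and suppose that $\|b_k\|\leq1$ and $\|a_k-\theta b_k\|\leq1-\theta$ for every $k$. Then
\begin{equation}\label{eq:convex}
1-\re B(b_1,\dots,b_n)\leq\theta^{-n}\bigl(1-\re B(a_1,\dots,a_n)\bigr).
\end{equation}
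Indeed, $a_k=\theta b_k+(1-\theta)c_k$ with $\|c_k\|\leq1$. So $B(a_1,\dots,a_n)$ is a convex combination of scalars of modulus at most one, in which $B(b_1,\dots,b_n)$ has weight $\theta^n$.

\begin{lemma}\label{rounding}
Given $0<s<1$ and $x_k\in S_{C_0(L_k)}$ for $1\leq k\leq n$, put
\[
K_k=\{|x_k|\geq1-s\},\qquad y_k=\frac{x_k}{\max\{|x_k|,1-s\}},\qquad u_k=\chi_{K_k}y_k.
\]
Then $y_k\in S_{C_0(L_k)}$, $\|y_k-x_k\|\leq s$ and $|u_k|=\chi_{K_k}$. Besides, if $B$ is a form on $\Bo(L_1)\times\dots\times\Bo(L_n)$ with $\|B\|\leq1$ and $\re B(x_1,\dots,x_n)\geq1-\eta$, then
\begin{enumerate}
\item[(i)] $\re B(u_1,\dots,u_n)\geq1-(2/s)^n\eta$;
\item[(ii)] in the complex case, $\re B(u_1,\dots,u_n)\geq1-2^{n+1}\eta/s$.
\end{enumerate}
Finally, every form $S$ with $\|S\|=S(u_1,\dots,u_n)=1$ satisfies $S(y_1,\dots,y_n)=1$.
\end{lemma}

\begin{proof}
The assertions about $y_k$ and $u_k$ are immediate. Since $\|x_k-\frac s2u_k\|\leq1-\frac s2$, (i) follows from \eqref{eq:convex}. So does the final assertion, because $\|u_k-\frac12y_k\|\leq\frac12$.

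For (ii), consider for $|\zeta|\leq1$ the functions
\[
a_k(\zeta)=\chi_{K_k}x_k+\frac{\zeta}{1-s}\,\chi_{L_k\setminus K_k}\,x_k,
\]
which lie in the unit ball. The function $h(\zeta)=1-\re B(a_1(\zeta),\dots,a_n(\zeta))$ is non-negative and harmonic in the unit disc, and $h(1-s)\leq\eta$. Harnack's inequality gives $h(0)\leq\frac{2-s}{s}\,h(1-s)\leq2\eta/s$. As $\|a_k(0)-\frac12u_k\|\leq\frac12$, it remains to apply \eqref{eq:convex} with $\theta=1/2$.
\end{proof}

The last ingredient of the positive part is the one that is special to two complex variables. It is an explicit form of a particular case of \cite[Lemma~2.3]{A}. Related concentration results on sequence lattices appear in \cite{DR}.

\begin{lemma}\label{concentration}
Let $B$ be a bilinear form on the complex space $\Bo(L_1)\times\Bo(L_2)$ with $\|B\|\leq1$. Suppose that $|u_k|=\chi_{K_k}$ for $k=1,2$ and that $\re B(u_1,u_2)\geq1-\delta$, where $\delta\geq0$. Then $|B(f,g)|\leq3\sqrt\delta\,\|f\|\|g\|$ whenever $f$ vanishes on $K_1$ or $g$ vanishes on $K_2$.
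\end{lemma}

\begin{proof}
We may assume that $u_k=\chi_{K_k}$ and, by symmetry, that $\|f\|\leq1$ and $f$ vanishes on $K_1$. Since $\|u_1+\zeta f\|\leq1$ for $|\zeta|=1$,
\[
|B(u_1,v)|+|B(f,v)|\leq\|v\|\qquad(v\in\Bo(L_2)).
\]
Choose the sign in $\sigma=\chi_{K_2}\pm\chi_{L_2\setminus K_2}$ so that $\re B(u_1,\sigma)\geq1-\delta$. Let $g$ be real-valued with $\|g\|\leq1$ and let $t>0$. Averaging the last inequality over $v=\sigma\pm\ii tg$, we obtain
\[
1-\delta+t|B(f,g)|\leq\sqrt{1+t^2}\leq1+t^2/2.
\]
Optimizing in $t$ gives $|B(f,g)|\leq\sqrt{2\delta}$. For a general $g$, treat the real and imaginary parts separately.
\end{proof}

We now turn to the examples. Give $\Omega_d=\{-1,1\}^d$ the uniform probability $\Prob$, with expectation $\E$. Write $r_i(a)=a(i)$ for the coordinate functions and $r_A=\prod_{i\in A}r_i$ for the Walsh functions. The next lemma is the key to Theorems~\ref{operators} and~\ref{density}(b). It provides an operator which sends the unit ball almost into the unit ball of $L^\infty$, and yet is far from every matrix whose entries have a moderate sum of absolute values. The construction combines two classical devices, the Riesz product and the empirical method for embedding subspaces of $L^1$ into $\ell_1^N$, for which see Schechtman \cite{Sch}.

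\begin{lemma}\label{key}
Let $0<\delta<1$. For every sufficiently large $d$, there are $N\in\mathbb{N}$ and an operator $U:\ell_\infty^N\to L^1(\Omega_d)$ between real spaces such that
\begin{enumerate}
\item[(i)] $\E(Uw)=0$ and $|\E(f\,Uw)|\leq(\|f\|_1+\delta\|f\|_\infty)\|w\|$ for all $w\in\ell_\infty^N$ and $f:\Omega_d\to\mathbb{R}$;
\item[(ii)] $\|U-H\|\geq1-\delta-\delta\sum_{j=1}^N\|He_j\|_1$ for every operator $H:\ell_\infty^N\to L^1(\Omega_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\delta/4$ and $\rho=1-\gamma$, and fix $k\in\mathbb{N}$ with $\rho^k\leq\gamma$. Let $\mathcal{F}$ be the family of subsets of $\{1,\dots,d\}$ whose cardinality is odd and at most $k$. The space $E=\operatorname{span}\{r_A:A\in\mathcal{F}\}$ has dimension $D$ with $d\leq D\leq d^k$. Define
\[
\Gamma f=\sum_{A\in\mathcal{F}}\rho^{|A|}\,\E(fr_A)\,r_A\in E.
\]
For $|\lambda|\leq1$, the multiplier $T_\lambda:r_A\mapsto\lambda^{|A|}r_A$ is convolution with the probability density $\prod_i(1+\lambda r_i)$, so it is a contraction on $L^1(\Omega_d)$. The operator $\Gamma$ differs from $\frac12(T_\rho-T_{-\rho})$ by a multiplier of norm at most $\rho^k$ on $L^2(\Omega_d)$. Therefore
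\begin{equation}\label{eq:gamma}
\|\Gamma f\|_1\leq\|f\|_1+\gamma\|f\|_2\qquad\text{and}\qquad\|\Gamma f\|_2\leq\|f\|_2.
\end{equation}

Let $N=D^3$. We claim that, for large $d$, there are $b_1,\dots,b_N\in\Omega_d$ such that
\begin{equation}\label{eq:sample}
\Phi(q):=\frac1N\sum_{j=1}^N|q(b_j)|-\|q\|_1\leq\gamma\|q\|_2\qquad(q\in E).
\end{equation}
Choose the points independently and uniformly at random. Since $\|q\|_\infty\leq\sqrt D\,\|q\|_2$ on $E$, the function $\Phi$ is $2\sqrt D$-Lipschitz for the norm $\|\cdot\|_2$. For a fixed $q$ with $\|q\|_2=1$, Hoeffding's inequality bounds the probability that $\Phi(q)>\gamma/2$ by $\exp(-\gamma^2N/(2D))=\exp(-\gamma^2D^2/2)$. The Euclidean unit sphere of $E$ has a $\gamma/(4\sqrt D)$-net with at most $(1+8\sqrt D/\gamma)^D$ elements. The product of these two bounds is less than one for large $d$. So for some choice of the points we have $\Phi\leq\gamma/2$ on the net, and hence $\Phi\leq\gamma$ on the sphere. This proves the claim.

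Define $U$ by the formula
\[
\E(f\,Uw)=\frac1N\sum_{j=1}^Nw_j\,[\Gamma f](b_j).
\]
We have $\E(Uw)=0$ because $\Gamma\one=0$. By \eqref{eq:gamma} and \eqref{eq:sample},
\begin{equation}\label{eq:U}
|\E(f\,Uw)|\leq\bigl(\|f\|_1+2\gamma\|f\|_2\bigr)\|w\|,
\end{equation}
which gives (i).

For (ii), we use that most points of $\Omega_d$ are almost orthogonal to the whole sample. Let
\[
G=\Bigl\{a\in\Omega_d\,:\,\Bigl|\sum_{i=1}^d a(i)b_j(i)\Bigr|\leq\gamma d\ \text{ for }j=1,\dots,N\Bigr\}.
\]
By Hoeffding's inequality again, $\Prob(\Omega_d\setminus G)\leq2d^{3k}e^{-\gamma^2d/2}\leq\gamma$ for large $d$. Put $v_i=(b_j(i))_{j=1}^N\in S_{\ell_\infty^N}$, and consider the linear functional
\[
\Lambda(H)=\frac1d\sum_{i=1}^d\E(\chi_G\,r_i\,Hv_i)=\sum_{j=1}^N\E\Bigl(\chi_G\,He_j\cdot\frac1d\sum_{i=1}^db_j(i)\,r_i\Bigr).
\]
The first expression shows that $|\Lambda(H)|\leq\|H\|$, and the second that $|\Lambda(H)|\leq\gamma\sum_j\|He_j\|_1$. Since $\Gamma r_i=\rho r_i$, we have $\E(r_i\,Uv_i)=\rho$, while $|\E(\chi_{\Omega_d\setminus G}\,r_i\,Uv_i)|\leq3\gamma$ by \eqref{eq:U}. Thus $\Lambda(U)\geq1-4\gamma=1-\delta$, and (ii) follows from $\|U-H\|\geq\Lambda(U)-\Lambda(H)$.
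\end{proof}

The second example is complex and of a different kind. It exploits the fact that a normalized sum of many small independent rotations has a smaller $L^1$ norm than a single rotation.

\begin{proposition}\label{trilinear}
Let $L_1$ and $L_3$ be infinite and let $L_2$ have at least two points. In the complex case, no number is admissible for $\eps=1/50$ on $C_0(L_1)\times C_0(L_2)\times C_0(L_3)$.
\end{proposition}

\begin{proof}
For $m\in\mathbb{N}$, give $\Omega=\{1,\ii,-1,-\ii\}^m$ the uniform probability. Put $\kappa=\sqrt\pi/2$ and define $W:\ell_\infty^m\to L^1(\Omega)$ by
\[
[Wa](\omega)=\frac{1}{\kappa\sqrt m}\sum_{j=1}^ma_j\omega_j.
\]
Write $|a|_2=(m^{-1}\sum_j|a_j|^2)^{1/2}$. We first observe that
\[
\delta_m:=\sup\bigl\{\|Wa\|_1-|a|_2\,:\,\|a\|_\infty\leq2\bigr\}\longrightarrow0.
\]
Indeed, $\delta_m\geq0$. Suppose that $\|a^{(m)}\|_\infty\leq2$ and $|a^{(m)}|_2\to\sigma$ along a subsequence. By the Lindeberg central limit theorem, $\kappa Wa^{(m)}$ converges in distribution to $\sigma Z$, where $Z$ is a standard complex Gaussian variable, so that $\E|Z|^2=1$ and $\E|Z|=\kappa$. The second moments are bounded, and hence $\|Wa^{(m)}\|_1\to\sigma$.

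Fix distinct points $t_1,\dots,t_m\in L_1$, $s_1,s_2\in L_2$ and $q_0,q_\omega\in L_3$ $(\omega\in\Omega)$, and let $Q=\{q_\omega:\omega\in\Omega\}$. Set
\[
M(x)=\frac1m\sum_{j=1}^mx(t_j),\qquad x^\circ=\bigl(x(t_j)-M(x)\bigr)_{j=1}^m,\qquad y_\pm=\frac{y(s_1)\pm y(s_2)}2,
\]
and define
\[
B_m(x,y,z)=M(x)\,y_+\,z(q_0)+y_-\,\E_\omega\bigl(z(q_\omega)\,[Wx^\circ](\omega)\bigr).
\]
On the unit balls, $|M(x)|^2+|x^\circ|_2^2\leq1$ and $|y_+|^2+|y_-|^2\leq1$, so
\[
|B_m(x,y,z)|\leq|M(x)|\,|y_+|+|y_-|\,(|x^\circ|_2+\delta_m)\leq1+\delta_m.
\]
Take continuous functions $x_0,y_0,z_0$ of norm one with $x_0(t_j)=y_0(s_1)=y_0(s_2)=z_0(q_0)=1$ and $z_0=0$ on $Q$. Then $B_m(x_0,y_0,z_0)=1$.

Suppose that some number is admissible for $\eps=1/50$. For large $m$, it applies to $B_m/\|B_m\|$ and gives a form $S$ with $\|S\|=1$ and $\|S-B_m\|\leq\eps+\delta_m$, which attains its norm at a triple $(x,y,z)$ within $\eps$ of $(x_0,y_0,z_0)$. About $z$ we will only use that $|z|\leq\eps$ on $Q$, so we may rotate it to get $S(x,y,z)=1$. Put $z'=\chi_{L_3\setminus Q}\,z$. By \eqref{eq:convex} with $\theta=1-\eps$, also $S(x,y,z')=1$.

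Let $g=\chi_{\{s_1\}}-\chi_{\{s_2\}}$, and identify the functions on $\Omega$ with the functions on $L_3$ supported in $Q$. To a trilinear form $C$ we associate the operator $H_C:\ell_\infty^m\to L^1(\Omega)$ and the seminorm $\nu(C)$ given by
\[
\E(w\,H_Ca)=C\Bigl(x\sum_ja_j\chi_{\{t_j\}},\,yg,\,w\Bigr),\qquad\nu(C)=\frac1{\sqrt m}\sum_{j=1}^m\|H_Ce_j\|_1.
\]
By the Cauchy-Schwarz inequality and Khintchine's inequality with the elementary constant $\sqrt3$,
\begin{equation}\label{eq:nu}
\nu(C)\leq\Bigl\|\Bigl(\sum_j|H_Ce_j|^2\Bigr)^{1/2}\Bigr\|_1\leq\sqrt3\,\|H_C\|\leq\sqrt3\,\|C\|.
\end{equation}
We have $H_{B_m}e_j=x(t_j)\,y_+\,W(e_j-\one/m)$, with $\|We_j\|_1=1/(\kappa\sqrt m)$ and $\|W\one\|_1\leq1/\kappa$. Consequently,
\begin{equation}\label{eq:nuB}
\nu(B_m)\geq(1-\eps)^2\,\kappa^{-1}\,(1-m^{-1/2}).
\end{equation}

We claim that $\nu(S)\leq1$. Fix $j$, let $h_j=\sqrt m\,\chi_{\{t_j\}}$, and choose $w$ supported in $Q$ with $\|w\|\leq1$ and $S(xh_j,yg,w)=-\sqrt m\,\|H_Se_j\|_1$. For real $\lambda$, average
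\[
S\bigl(xe^{\ii\alpha\lambda h_j},\,ye^{\ii\beta\lambda g},\,z'+\alpha\beta w\bigr)
\]
over the signs $\alpha,\beta\in\{-1,1\}$. All the arguments lie in the unit balls, so
\[
\re\bigl[S(x\cos\lambda h_j,\,y\cos\lambda g,\,z')-S(x\sin\lambda h_j,\,y\sin\lambda g,\,w)\bigr]\leq1.
\]
The left-hand side is an even smooth function of $\lambda$, equal to $1$ at $\lambda=0$. Its coefficient of $\lambda^2$ is therefore non-positive, that is,
\[
\sqrt m\,\|H_Se_j\|_1\leq\tfrac12\re\bigl[S(xh_j^2,y,z')+S(x,yg^2,z')\bigr].
\]
Averaging over $j$ proves the claim, because $m^{-1}\sum_jh_j^2$ and $g^2$ are characteristic functions.

The claim, \eqref{eq:nu} and \eqref{eq:nuB} give
\[
(1-\eps)^2\kappa^{-1}(1-m^{-1/2})-1\leq\nu(B_m-S)\leq\sqrt3\,(\eps+\delta_m).
\]
As $m\to\infty$, the left-hand side tends to a number greater than $0.08$ and the right-hand side to a number less than $0.04$, a contradiction.
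\end{proof}

With all the ingredients at hand, we prove the theorems, beginning with the one on operators.

\begin{proof}[Proof of Theorem~\ref{operators}]
Given $0<\eps<1$ and $\eta>0$, take $\delta>0$ so small that
\[
2\delta<\eta\qquad\text{and}\qquad1-3\delta-\frac{\delta}{1-\eps}\geq\eps,
\]
and let $U:\ell_\infty^N\to L^1(\Omega_d)$ be as in Lemma~\ref{key}. Choose points $t_0,\dots,t_N\in L$ and disjointly supported functions $h_0,\dots,h_N\in C_0(L)$ with $0\leq h_j\leq1$ and $h_j(t_j)=1$. Since $\mu$ has $2^d$ disjoint sets of finite positive measure, there is a linear isometry $J:L^1(\Omega_d)\to L^1(\mu)$ with a left inverse $R$ of norm one. Define
\[
T_0x=J\Bigl(x(t_0)\one+U\bigl(x(t_1),\dots,x(t_N)\bigr)\Bigr)\qquad(x\in C_0(L)).
\]
Let $|c|\leq1$, $\|w\|\leq1$ and $\|f\|_\infty\leq1$. Changing the sign of $f$ if necessary, suppose that $\E f\geq0$. By Lemma~\ref{key}(i),
\[
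\bigl|\E\bigl(f\,(c\one+Uw)\bigr)\bigr|\leq\E f+\bigl|\E\bigl((\one-f)\,Uw\bigr)\bigr|\leq\E f+(1-\E f)+2\delta.
\]
Hence $1=\|T_0h_0\|\leq\|T_0\|\leq1+2\delta$. The operator $T=T_0/\|T_0\|$ thus satisfies $\|T-T_0\|\leq2\delta$ and $\|Th_0\|>1-\eta$.

Suppose that $\|S\|=\|Sx\|=1$ for some $x\in S_{C_0(L)}$ with $\|x-h_0\|<\eps$. For any choice of signs $\theta_1,\dots,\theta_N$, the function $v=(1-\eps)\sum_{j=1}^N\theta_jh_j$ satisfies $\|x\pm v\|\leq1$. It follows that
\[
\int\max\{|Sx|,|Sv|\}\,d\mu=\frac{\|Sx+Sv\|+\|Sx-Sv\|}2\leq1=\int|Sx|\,d\mu,
\]
so $|Sv|\leq|Sx|$ almost everywhere. Taking the maximum over the signs, we get $(1-\eps)\sum_{j=1}^N|Sh_j|\leq|Sx|$ almost everywhere. Therefore the operator $Hw=RS(\sum_{j=1}^Nw_jh_j)$ satisfies $\sum_j\|He_j\|_1\leq1/(1-\eps)$. On the other hand, $RT_0(\sum_{j=1}^Nw_jh_j)=Uw$. By Lemma~\ref{key}(ii),
\[
\|S-T\|\geq\|S-T_0\|-2\delta\geq\|H-U\|-2\delta\geq1-3\delta-\frac\delta{1-\eps}\geq\eps.\qedhere
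\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the two positive statements we are given a form $B$ of norm one and points $x_k\in S_{C_0(L_k)}$, and after rotating $B$ we may assume that $B(x_1,\dots,x_n)>1-\eta$. We use the notation of Lemma~\ref{rounding} with some $s<\eps$. It is enough to find a form $S$ on the Borel functions such that
\begin{equation}\label{eq:goal}
\|S\|=S(u_1,\dots,u_n)=1\qquad\text{and}\qquad\|S-B\|<\eps.
\end{equation}
For then $S(y_1,\dots,y_n)=1$, and the restriction of $S$ to the continuous functions, together with the points $y_k$, is as required by Definition~\ref{def}.

Assume (a). Let $\eta=(\eps/10)^3$ and $s=4\eps/5$, and put $\delta=8\eta/s=\eps^2/100$. By Lemma~\ref{rounding}(ii), $\re B(u_1,u_2)\geq1-\delta$. Let $C(f,g)=B(\chi_{K_1}f,\chi_{K_2}g)$. Since
\[
B(f,g)-C(f,g)=B(\chi_{L_1\setminus K_1}f,\,g)+B(\chi_{K_1}f,\,\chi_{L_2\setminus K_2}\,g),
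\]
Lemma~\ref{concentration} gives $\|B-C\|\leq6\sqrt\delta$. We may regard $C$ as a form on $\Bo(K_1)\times\Bo(K_2)$, where $u_1$ and $u_2$ are unimodular. Apply Lemma~\ref{algebra} to $(f,g)\mapsto C(u_1f,u_2g)$, undo the multiplications, and compose with the restriction maps $\Bo(L_k)\to\Bo(K_k)$. We obtain a form $S$ with $\|S\|=S(u_1,u_2)=1$ and $\|S-C\|\leq3\sqrt\delta$. As $9\sqrt\delta<\eps$, \eqref{eq:goal} holds.

To see that $\eps^3$ is not admissible in case (a), fix distinct points $t_1,t_2\in L_1$ and $s_1,s_2\in L_2$, write $y_\pm=(y(s_1)\pm y(s_2))/2$, and let
\[
B(x,y)=\sqrt{1-\eps^2}\;x(t_1)\,y_++\eps\,x(t_2)\,y_-.
\]
For $\|y\|\leq1$ we have $|y_+|^2+|y_-|^2\leq1$, and every pair $(y_+,y_-)=(\cos\theta,\ii\sin\theta)$ is realized by a function of norm one. Hence $\|B\|=1$. Take $x_1$ of norm one with $x_1(t_1)=1$ and $x_1(t_2)=-\ii(1-\eps)$. For a suitable $x_2\in S_{C_0(L_2)}$,
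\[
B(x_1,x_2)=\sqrt{1-\eps^2+\eps^2(1-\eps)^2}=\sqrt{1-2\eps^3+\eps^4}>1-\eps^3.
\]
Suppose that a form $S$ of norm one attains its norm at $(x_1',x_2')$, where $\|x_1'-x_1\|<\eps$. After rotating $x_2'$ we have $S(x_1',x_2')=1$. Since $|x_1'(t_2)|<1$, we may apply Lemma~\ref{rounding} to $S$ and $(x_1',x_2')$, with $\eta=0$ and with $s$ so small that $t_2\notin K_1$. Lemma~\ref{concentration} with $\delta=0$ then shows that $S(\chi_{\{t_2\}},\cdot)=0$. Thus $\|S-B\|\geq\|B(\chi_{\{t_2\}},\cdot)\|=\eps$.

Next assume (b), say with $L_2,\dots,L_n$ finite. Let $s=\eps/2$ and $\gamma=\eps/3$, take $t$ from Lemma~\ref{finite}, and put $\eta=(s/2)^nt\gamma$. By Lemma~\ref{rounding}(i), $\re B(u_1,\dots,u_n)\geq1-t\gamma$. Lemma~\ref{ssd} provides $S$ with $\|S\|=S(u_1,\dots,u_n)=1$ and $\|S-B\|\leq2\gamma$, so \eqref{eq:goal} holds.

For the converse, note that the Bishop-Phelps-Bollob\'as theorem is preserved when the variables are permuted, and also when one of them is removed. Indeed, let $B$ be an $(n-1)$-linear form of norm one which almost attains its norm at $(x_1,\dots,x_{n-1})$. Choose $x_n\in S_{X_n}$ and $x^*\in S_{X_n^*}$ with $x^*(x_n)=1$. If $S$ and $y_1,\dots,y_n$ correspond to $B\otimes x^*$ and $(x_1,\dots,x_n)$ in Definition~\ref{def}, then $S(\cdot,\dots,\cdot,y_n)$ has norm one, attains it at $(y_1,\dots,y_{n-1})$, and is within $2\eps$ of $B$.

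Suppose now that neither (a) nor (b) holds, so that two of the spaces are infinite. In the complex case $n\geq3$, and we reduce to the three variables of Proposition~\ref{trilinear}. In the real case we reduce to $C_0(L_1)\times C_0(L_2)$ with $L_1$ and $L_2$ infinite. The theorem for this product would give the Bishop-Phelps-Bollob\'as property for operators from $C_0(L_1)$ into $C_0(L_2)^*$, through the identification $[Tx](y)=B(x,y)$. As $C_0(L_2)^*$ is an infinite-dimensional space $L^1(\mu)$, this contradicts Theorem~\ref{operators}.
\end{proof}

We finish with the density result, whose negative part is obtained by superposing infinitely many of the operators of Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{density}]
(a) The unit ball of $C(K_k)$ is the closed convex hull of the unimodular continuous functions. This is the theorem of Phelps \cite{Phelps} in the complex case. In the real totally disconnected case it follows from the density of the continuous functions with finite range. So, if $\|B\|=1$ and $0<\delta\leq1$, there are unimodular $u_k\in C(K_k)$ with $\re B(u_1,\dots,u_n)\geq1-\delta$. Lemma~\ref{algebra}, applied to $(f_1,\dots,f_n)\mapsto B(u_1f_1,\dots,u_nf_n)$, yields a form within $3\sqrt\delta$ of $B$ which attains its norm at $(u_1,\dots,u_n)$.

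(b) Density for $n$-linear forms implies density for $(n-1)$-linear forms. Indeed, let $\|B\|=\|x^*\|=1$, and suppose that $S$ attains its norm at $(y_1,\dots,y_n)$ and $\|S-B\otimes x^*\|<\eps$. Then $|x^*(y_n)|>1-2\eps$, so a rotation of the norm attaining form $S(\cdot,\dots,\cdot,y_n)$ is within $3\eps$ of $B$. We may therefore assume that $n=3$.

Being metrizable, locally compact and not scattered, $L$ contains a copy $\Delta$ of the Cantor set $\{-1,1\}^{\mathbb{N}}$. Let $\lambda$ be the product probability on $\Delta$. For $l\in\mathbb{N}$, take $U_l:\ell_\infty^{N_l}\to L^1(\Omega_{d_l})$ from Lemma~\ref{key} with $\delta=2^{-l}$, in such a way that $d_1<d_2<\cdots$. In the complex case we complexify $U_l$, and the estimate in Lemma~\ref{key}(i) remains true with an extra factor $4$. For $a\in\Omega_{d_l}$, let $I_a\subset\Delta$ be the set of sequences beginning with $a$, and let $h_a$ be the Haar function which equals the coordinate number $d_l+1$ on $I_a$ and vanishes elsewhere. Put
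\[
[P_lx](a)=2^{d_l}\int_\Delta x\,h_a\,d\lambda\qquad\bigl(x\in\Bo(L),\ a\in\Omega_{d_l}\bigr).
\]
Then $\|P_lx\|_\infty\leq\|x\|$, and $\sum_l\|P_lx\|_2^2\leq\|x\|^2$ by Bessel's inequality. Besides, for $a\in\Omega_{d_l}$ we have $P_lh_a=\chi_{\{a\}}$ and $P_{l'}h_a=0$ if $l'\neq l$.

Let $F_l\subset L$ be a set of $N_l$ points, to be chosen below, and identify $\ell_\infty^{N_l}$ with the functions supported in $F_l$. Define
\[
B_0(x,y,z)=\sum_{l=1}^\infty\E\bigl(P_lx\cdot P_ly\cdot U_l(\chi_{F_l}z)\bigr).
\]
For Borel functions in the unit ball, the $l$-th term has modulus at most $4(\|P_lx\|_2\|P_ly\|_2+2^{-l})$, so $\|B_0\|\leq8$. The same bound shows that the series converges uniformly on the unit ball in each variable when the other two are fixed. Thus $B_0$ is given by a Radon measure in each variable, and the formula agrees with our extension convention.

We now choose the sets $F_l$ and a form $B$ with the following property:
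\begin{equation}\label{eq:small}
\begin{gathered}
\text{if $\|S-B\|<1$ and $S$ attains its norm at $(x,y,z)$,}\\
\text{then $|z|\leq1/2$ on $F_l$ for infinitely many $l$.}
\end{gathered}
\end{equation}
If $L$ is not compact, take the $F_l$ pairwise disjoint inside an infinite closed discrete subset of $L$, and let $B=B_0$. Then \eqref{eq:small} holds because $z$ vanishes at infinity. Otherwise $L$ is compact, the scalars are real, and $L$ has a connected subset $C$ containing two distinct points $s_0$ and $s_1$. The space $C$ has a countable base and its non-empty open subsets are infinite. So we may take $F_l\subset C\setminus\{s_0,s_1\}$ in such a way that each non-empty open subset of $C$ contains $F_l$ for infinitely many $l$. Let
\[
B(x,y,z)=B_0(x,y,z)+20\,x(s_0)\,y(s_0)\bigl(z(s_0)-z(s_1)\bigr).
\]
For $S$ and $(x,y,z)$ as in \eqref{eq:small}, we have $\|S\|\geq31$ and hence $20|z(s_0)-z(s_1)|\geq22$. So $z$ changes sign on $C$, vanishes at some point of $C$, and \eqref{eq:small} follows.

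Suppose, for a contradiction, that $\|S-B\|<1$ and $S(x,y,z)=\|S\|$ with $x,y,z\in S_{C_0(L)}$. Fix $l$ such that $|z|\leq1/2$ on $F_l$. In what follows, $a$ runs over $\Omega_{d_l}$. If $f_a$ and $g_a$ are supported in $I_a$ and all the functions involved have norm at most one, then every trilinear form $A$ satisfies
\begin{equation}\label{eq:diag}
\Bigl|\sum_aA(f_a,g_a,w)\Bigr|\leq\|A\|,
\end{equation}
since the sum is the average of $A(\sum_a\theta_af_a,\sum_a\theta_ag_a,w)$ over all choices of signs $\theta_a$.

Write $x_a=\chi_{I_a}x$ and $y_a=\chi_{I_a}y$, and let $w$ be supported in $F_l$ with $\|w\|\leq1$. Averaging
\[
S\bigl(x-x_a+\alpha h_a,\ y-y_a+\beta h_a,\ z+\tfrac12\alpha\beta w\bigr)
\]
over $\alpha,\beta\in\{-1,1\}$, we get
\[
\re S(x-x_a,y-y_a,z)+\tfrac12\re S(h_a,h_a,w)\leq\|S\|=S(x,y,z).
\]
Taking the supremum over $w$ leads to
\[
\frac12\sum_{t\in F_l}\bigl|S(h_a,h_a,\chi_{\{t\}})\bigr|\leq\re\bigl[S(x_a,y,z)+S(x,y_a,z)-S(x_a,y_a,z)\bigr].
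\]
We sum over $a$ and use \eqref{eq:diag} for the last term, obtaining
\begin{equation}\label{eq:summable}
\sum_a\sum_{t\in F_l}\bigl|S(h_a,h_a,\chi_{\{t\}})\bigr|\leq6\|S\|.
\end{equation}

Finally, associate to each trilinear form $A$ the real operator $H_A:\ell_\infty^{N_l}\to L^1(\Omega_{d_l})$ given by
\[
\E(f\,H_Aw)=\re\sum_af(a)\,A(h_a,h_a,w)
\]
for real $f$ and $w$. By \eqref{eq:diag}, $\|H_A\|\leq\|A\|$. By construction $H_B=U_l$, and \eqref{eq:summable} shows that $\sum_j\|H_Se_j\|_1\leq6\|S\|$. Lemma~\ref{key}(ii) now gives
\[
\|S-B\|\geq\|H_S-U_l\|\geq1-2^{-l}\bigl(1+6\|S\|\bigr).
\]
By \eqref{eq:small}, $l$ can be taken arbitrarily large. Hence $\|S-B\|\geq1$, which is the desired contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acosta-RACSAM} M.~D.~Acosta, \emph{Denseness of norm attaining mappings}, RACSAM \textbf{100} (2006), 9--30.

\bibitem{A} M.~D.~Acosta, \emph{The Bishop-Phelps-Bollob\'as property for operators on $C(K)$}, Banach J. Math. Anal. \textbf{10} (2016), 307--319.

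\bibitem{AAGM} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'{\i}a and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

\bibitem{ABCGKLM} M.~D.~Acosta, J.~Becerra-Guerrero, Y.~S.~Choi, D.~Garc\'{\i}a, S.~K.~Kim, H.~J.~Lee and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as property for bilinear forms and polynomials}, J. Math. Soc. Japan \textbf{66} (2014), 957--979.

\bibitem{ABGM} M.~D.~Acosta, J.~Becerra-Guerrero, D.~Garc\'{\i}a and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for bilinear forms}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5911--5932.

\bibitem{AD} M.~D.~Acosta and J.~L.~D\'avila, \emph{A basis of $\mathbb{R}^n$ with good isometric properties and some applications to denseness of norm attaining operators}, arXiv:1811.08387.

\bibitem{AS} M.~D.~Acosta and M.~Soleimani-Mourchehkhorti, \emph{Bishop-Phelps-Bollob\'as property for positive operators between classical Banach spaces}, arXiv:1905.12972.

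\bibitem{ACKP} J.~Alaminos, Y.~S.~Choi, S.~G.~Kim and R.~Pay\'a, \emph{Norm attaining bilinear forms on spaces of continuous functions}, Glasgow Math. J. \textbf{40} (1998), 359--365.

\bibitem{Arens} R.~Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{AB} R.~M.~Aron and P.~D.~Berner, \emph{A Hahn-Banach extension theorem for analytic mappings}, Bull. Soc. Math. France \textbf{106} (1978), 3--24.

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{CS} Y.~S.~Choi and H.~G.~Song, \emph{The Bishop-Phelps-Bollob\'as theorem fails for bilinear forms on $l_1\times l_1$}, J. Math. Anal. Appl. \textbf{360} (2009), 752--753.

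\bibitem{DdR} S.~Dantas and H.~del R\'{\i}o, \emph{On the Bollob\'as theorem for complex $C(K)$-spaces}, arXiv:2607.22228.

\bibitem{DGKLM} S.~Dantas, D.~Garc\'{\i}a, S.~K.~Kim, H.~J.~Lee and M.~Maestre, \emph{On the Bishop-Phelps-Bollob\'as theorem for multilinear mappings}, Linear Algebra Appl. \textbf{532} (2017), 406--431.

\bibitem{DGMR} S.~Dantas, D.~Garc\'{\i}a, M.~Maestre and \'O.~Rold\'an, \emph{The Bishop-Phelps-Bollob\'as theorem: an overview}, in: Operator and Norm Inequalities and Related Topics, Trends Math., Birkh\"auser/Springer, Cham, 2022, 519--576.

\bibitem{DKLM} S.~Dantas, S.~K.~Kim, H.~J.~Lee and M.~Mazzitelli, \emph{Strong subdifferentiability and local Bishop-Phelps-Bollob\'as properties}, arXiv:1905.08483.

\bibitem{DR} S.~Dantas and J.~T.~Rodr\'{\i}guez, \emph{Concentration theorems for $2$-homogeneous polynomials and bilinear forms with applications to the Kadec-Klee properties}, arXiv:2608.00780.

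\bibitem{FP} C.~Franchetti and R.~Pay\'a, \emph{Banach spaces with strongly subdifferentiable norm}, Boll. Un. Mat. Ital. B (7) \textbf{7} (1993), 45--70.

\bibitem{Glo} J.~Globevnik, \emph{On complex strict and uniform convexity}, Proc. Amer. Math. Soc. \textbf{47} (1975), 175--178.

\bibitem{KL} S.~K.~Kim and H.~J.~Lee, \emph{Uniform convexity and Bishop-Phelps-Bollob\'as property}, Canad. J. Math. \textbf{66} (2014), 373--386.

\bibitem{KLM} S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n, \emph{Bishop-Phelps-Bollob\'as property for bilinear forms on spaces of continuous functions}, Math. Z. \textbf{283} (2016), 157--167; arXiv:1410.0514.

\bibitem{MMPR} J.~Mart\'{\i}nez-Moreno, J.~F.~Mena-Jurado, R.~Pay\'a-Albert and A.~Rodr\'{\i}guez-Palacios, \emph{An approach to numerical ranges without Banach algebra theory}, Illinois J. Math. \textbf{29} (1985), 609--626.

\bibitem{Phelps} R.~R.~Phelps, \emph{Extreme points in function algebras}, Duke Math. J. \textbf{32} (1965), 267--277.

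\bibitem{Sch} G.~Schechtman, \emph{More on embedding subspaces of $L_p$ in $l_r^n$}, Compositio Math. \textbf{61} (1987), 159--169.

\end{thebibliography}

\end{document}
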